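\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\hat{\mathcal{D}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Cuspidal $\mathfrak{sp}_{2n}$-modules via category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Stroppel which
identifies the blocks of cuspidal generalized weight
$\mathfrak{sp}_{2n}$-modules with the category of finite dimensional
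modules over $\C[[t_1,\dots,t_n]]$. The proof treats all blocks at once
and uses only Ore localization, $\mathfrak{sl}_2$-theory and basic facts
about category $\mathcal{O}$.
\end{abstract}

\section{Introduction and description of the results}\label{s1}

We work over $\C$. Let $\g=\mathfrak{sp}_{2n}$, where $n\geq 2$. Choose a
Cartan subalgebra $\h$, and let $Q\subset\h^*$ be the root lattice and
$Z(\g)$ the center of $U(\g)$. For a $\g$-module $M$ and $\mu\in\h^*$,
write $M_\mu$ for the corresponding joint eigenspace of $\h$ and $M^\mu$
for the joint generalized eigenspace. We call $M$
\begin{itemize}
\item a \emph{weight} module if $M=\bigoplus_\mu M_\mu$;
\item a \emph{generalized weight} module if $M=\bigoplus_\mu M^\mu$;
\item \emph{cuspidal} if every nonzero root vector acts on $M$ by a
bijection.
\end{itemize}
The \emph{support} of $M$ is the set of $\mu$ with $M^\mu\neq0$. We say
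that $M$ has \emph{generalized central character} $\chi:Z(\g)\to\C$ if
$z-\chi(z)$ is locally nilpotent on $M$ for all $z\in Z(\g)$.

Let $\Ch$ be the category of cuspidal generalized weight modules with all
$M^\mu$ finite dimensional, and let $\mathcal{C}$ be its full subcategory
of weight modules. For $\xi\in\h^*/Q$, the \emph{block} $\Ch_{\chi,\xi}$
consists of the modules in $\Ch$ with generalized central character $\chi$
and support contained in $\xi$. Every module in $\Ch$ is a direct sum of
modules from such blocks.

The simple objects of $\Ch$ were classified by Mathieu \cite{Mat}. Britten,
Khomenko, Lemire and Mazorchuk \cite{BKLM} proved that $\mathcal{C}$ is
semisimple. Grantcharov and Serganova \cite{GS1} described the larger
category of bounded weight modules in terms of the Weyl algebra, and Liu
and Li \cite{LL} related $\mathcal{C}$ to the minimal finite $W$-algebra.
The blocks of $\Ch$ were determined by Mazorchuk and Stroppel:

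\begin{theorem}[{\cite[Theorem~1]{MS1}}]\label{main}
If $\Ch_{\chi,\xi}\neq0$, then $\Ch_{\chi,\xi}$ is equivalent to the
category of finite dimensional modules over $\C[[t_1,\dots,t_n]]$.
\end{theorem}

The proof in \cite{MS1} starts from Mathieu's classification and uses
equivalences from \cite{BKLM} to pass to a block whose simple module is
known explicitly from \cite{BL}. It then reconstructs the action of the
root vectors one at a time, by induction on $n$. The induction step rests
on results for $\mathfrak{sl}_3$ from \cite{MS2}, and the base is a
computation for $\mathfrak{sp}_4$.

The purpose of this note is to give a proof which needs none of these
ingredients. A single automorphism of a localized enveloping algebra turns
any module in $\Ch_{\chi,\xi}$ into a weight module with half-integral
weights, equipped with $n$ commuting nilpotent endomorphisms. We show that
this weight module is the localization of a module in category
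$\mathcal{O}$, and that the latter has only one isomorphism class of
composition factors. It is therefore a direct sum of copies of one simple
module, so the $n$ endomorphisms are the only data left. Neither the
semisimplicity of $\mathcal{C}$ nor the uniqueness of the simple object in
a block is assumed; both follow from the proof.

Several of the tools are borrowed. Twisted localization, and its use for
passing from cuspidal to highest weight modules, are due to Mathieu
\cite[Section~4]{Mat}; see \cite{GS2} for generalized weight modules. We
allow the exponents of the twist to have nilpotent parts, just as
\cite{MS1} replaces the parameters of an explicit module by commuting
matrices. Subtracting the oscillator representation, as in
Lemma~\ref{osc}, is a classical device for the Jacobi algebra, see
\cite{BS,LZ}. It also underlies the tensor decompositions of localized
enveloping algebras in \cite{Pr,LL,Liu}. The inequalities in
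Lemma~\ref{dom} are those of \cite[Lemma~9.1]{Mat}; we derive them by an
argument modelled on the algebraic proof of Weyl's character formula
\cite[Chapter~10]{Ka}.

Section~\ref{s2} contains notation and the facts we quote. The twisting
functor is constructed in Section~\ref{s3}, and Theorem~\ref{main} is
proved in Section~\ref{s4}. Section~\ref{s5} records two consequences.

\section{Modules with half-integral weights}\label{s2}

Realize $\g$ as the span of the differential operators $x_ix_j$,
$\partial_i\partial_j$ and $x_i\partial_j+\frac12\delta_{ij}$, where
$1\leq i,j\leq n$. We use this only to name elements of $\g$ and to read
off their brackets. The elements
\[
e_i=\tfrac12x_i^2,\qquad h_i=x_i\partial_i+\tfrac12,\qquad
f_i=-\tfrac12\partial_i^2
\]
form $n$ mutually commuting $\mathfrak{sl}_2$-triples, and the $h_i$ form a
basis of $\h$. Identify $\h^*$ with $\C^n$ by $\mu_i=\mu(h_i)$, and let
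$\varepsilon_1,\dots,\varepsilon_n$ be the standard basis, orthonormal for
the bilinear form $(\cdot,\cdot)$. As positive roots take the long roots
$2\varepsilon_i$ and the short roots $\varepsilon_i\pm\varepsilon_j$,
$i<j$. Their half-sum is $\rho=(n,\dots,2,1)$. The Weyl group $W$ acts by
signed permutations, and $Q$ consists of the vectors in $\Z^n$ with even
coordinate sum.

Let $\uu$ be the abelian subalgebra of $\g$ spanned by the
$\partial_i\partial_j$, $i\leq j$. Call a module \emph{$\uu$-bijective} if
each of these root vectors acts on it bijectively. Define $\Dh_{\chi,\xi}$
in the same way as $\Ch_{\chi,\xi}$, with ``cuspidal'' weakened to
``$\uu$-bijective''. The roots $-\varepsilon_i-\varepsilon_j$ of $\uu$
generate $Q$. Hence, for $M\in\Dh_{\chi,\xi}$,
\begin{equation}\label{equal}
\text{all spaces } M^\mu,\ \mu\in\xi, \text{ have the same dimension.}
\end{equation}
Put $\sigma=(\frac12,\dots,\frac12)$, and let $\D_\chi$ be the full
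subcategory of \emph{weight} modules in $\Dh_{\chi,\sigma+Q}$.

Let $U_f$ be the localization of $U(\g)$ at the monomials in
$f_1,\dots,f_n$. These form an Ore set, because the $f_i$ commute and are
locally ad-nilpotent \cite[Lemma~4.2]{Mat}. The category of $U_f$-modules
is the category of $\g$-modules on which all $f_i$ act bijectively.

Recall that $\mathcal{O}$ consists of the finitely generated weight modules
which are locally finite over the span of the positive root vectors. Write
$L(\lambda)$ for the simple module of highest weight $\lambda$, and
$\ch N=\sum_\mu(\dim N_\mu)y^\mu$ for the formal character of $N$. We need
three standard facts, see \cite[Chapter~1]{Hu}.
\begin{enumerate}[(O1)]
\item Modules in $\mathcal{O}$ have finite length, with composition factors
of the form $L(\lambda)$.
\item $L(\lambda)$ and $L(\lambda')$ have the same central character if and
only if $\lambda'+\rho\in W(\lambda+\rho)$.
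\item With $l=\lambda+\rho$ we have
\[
y^\rho\prod_{\alpha>0}(1-y^{-\alpha})\cdot\ch L(\lambda)
=\sum_\mu m_\mu y^\mu,
\]
where $m_l=1$, and $m_\mu=0$ unless $\mu\in Wl$ and $\mu\leq l$.
\end{enumerate}
Fact (O3) is the expansion of $\ch L(\lambda)$ in characters of Verma
modules.

\section{The functor $\mathrm{F}$}\label{s3}

Set $A=U_f\otimes\C[t_1,\dots,t_n]$. For $u\in U_f$ and $k\in\Z_{\geq0}$ we
have
\[
f_i^k\,u\,f_i^{-k}=\sum_{r\geq0}\binom{k}{r}(\ad f_i)^r(u)\,f_i^{-r},
\]
and $(\ad f_i)^r(u)=0$ for large $r$. So the conjugate $\Theta_k(u)$ of $u$
by $f_1^{k_1}\cdots f_n^{k_n}$ depends polynomially on $k\in\Z_{\geq0}^n$.
Substitute for $k$ an $n$-tuple $c$ of elements of $\C[t_1,\dots,t_n]$, and
extend linearly over $\C[t_1,\dots,t_n]$. This gives a map
$\Theta_c:A\to A$. The identities
\[
\Theta_c(uv)=\Theta_c(u)\Theta_c(v),\qquad
\Theta_c\Theta_{c'}(u)=\Theta_{c+c'}(u),\qquad
\Theta_c(h_i)=h_i+2c_i
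\]
are polynomial in $c$ and $c'$. They hold for $c,c'\in\Z_{\geq0}^n$, hence
always. Thus $\Theta_c$ is an automorphism of $A$ with inverse
$\Theta_{-c}$. It fixes $\uu$, $Z(\g)$ and the $t_i$ pointwise.

Denote by $\D_\chi[t]$ the category of objects of $\D_\chi$ equipped with
$n$ commuting locally nilpotent endomorphisms $t_1,\dots,t_n$. We regard
its objects as $A$-modules. Given $\xi$, pick $\nu\in\xi$ and set
$c_i=\frac12(t_i+\nu_i-\frac12)$, so that
\begin{equation}\label{shift}
\Theta_c(h_i-t_i)=h_i+\nu_i-\tfrac12.
\end{equation}
For an $A$-module $N$, let $\mathrm{F}N$ be the same vector space with
$a\in A$ acting as $\Theta_c(a)$.

\begin{proposition}\label{twist}
The functor $\mathrm{F}$, followed by restriction to $\g$, is an
isomorphism of categories $\D_\chi[t]\to\Dh_{\chi,\xi}$.
\end{proposition}

\begin{proof}
For $M\in\Dh_{\chi,\xi}$, let $t_i$ act on $M^\mu$ as $h_i-\mu_i$. These
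operators are locally nilpotent. They commute with each other, with $\g$
and with all $\g$-homomorphisms. This identifies $\Dh_{\chi,\xi}$ with the
category of $A$-modules satisfying the following two conditions.
\begin{enumerate}[(a)]
\item The module is $\uu$-bijective, has generalized central character
$\chi$, and the $t_i$ are locally nilpotent on it.
\item The $h_i-t_i$ are simultaneously diagonalizable, with finite
dimensional joint eigenspaces and joint eigenvalues in $\nu+Q$.
\end{enumerate}
Condition (a) holds for $\mathrm{F}N$ if and only if it holds for $N$. By
\eqref{shift}, condition (b) holds for $\mathrm{F}N$ if and only if $N$ is
a weight module with finite dimensional weight spaces and support in
$\sigma+Q$. So $\mathrm{F}N$ satisfies (a) and (b) precisely when
$N\in\D_\chi[t]$. As $\Theta_c$ is invertible, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

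\subsection{Reduction to the category $\D_\chi$}\label{s4.1}

We shall prove the following in Subsections~\ref{s4.2} and \ref{s4.3}.

\begin{proposition}\label{key}
If $\D_\chi\neq0$, then there is $S\in\D_\chi$ such that
$V\mapsto S\otimes V$ is an equivalence from the category of finite
dimensional vector spaces to $\D_\chi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\Ch_{\chi,\xi}\neq0$. Then $\Dh_{\chi,\xi}\neq0$, so
$\D_\chi\neq0$ by Proposition~\ref{twist}. A finite dimensional
$\C[[t_1,\dots,t_n]]$-module is the same as a finite dimensional vector
space $V$ with $n$ commuting nilpotent operators. By
Propositions~\ref{twist} and \ref{key}, the exact functor
\[
V\mapsto\mathrm{F}(S\otimes V)
\]
is therefore an equivalence from the category of such modules to
$\Dh_{\chi,\xi}$.

It remains to see that every object of $\Dh_{\chi,\xi}$ is cuspidal. Each
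of them has a finite filtration with all subquotients isomorphic to
$L=\mathrm{F}(S\otimes\C)$. In particular, $L$ embeds into a nonzero module
from $\Ch_{\chi,\xi}$. So root vectors act on $L$ injectively, and hence
bijectively by \eqref{equal}. Bijectivity passes to extensions, and thus
$\Dh_{\chi,\xi}=\Ch_{\chi,\xi}$.
\end{proof}

\subsection{Vectors on which the $e_i$ are nilpotent}\label{s4.2}

Fix a nonzero $M\in\D_\chi$, and let $d$ be the common dimension of its
nonzero weight spaces. Let $\Gamma_iM$ be the set of vectors killed by some
power of $e_i$. It is a $\g$-submodule, since $\ad e_i$ is nilpotent on
$\g$. Put $\Gamma M=\bigcap_i\Gamma_iM$. The next lemma is where the
assumption $n\geq2$ enters.

\begin{lemma}\label{osc}
For every $v\in M$ there is $k\geq0$ such that
$(f_1\cdots f_n)^kv\in\Gamma M$. Consequently,
$M\cong U_f\otimes_{U(\g)}\Gamma M$.
\end{lemma}

\begin{proof}
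As the $\Gamma_iM$ are submodules, it suffices to fix $i$ and to find $k$
with $f_i^kv\in\Gamma_iM$. Write $e,h,f$ for $e_i,h_i,f_i$, choose
$j\neq i$, and consider the elements $p=x_i\partial_j$,
$q=\partial_i\partial_j$ and $z=\partial_j^2$ of $\g$. Here $z$ commutes
with $e,h,f,p,q$, we have $[q,p]=z$, and
\[
[e,p]=[f,q]=0,\quad [e,q]=-p,\quad [f,p]=-q,\quad [h,p]=p,\quad [h,q]=-q.
\]
Both $q$ and $z$ are invertible on $M$. Define operators on $M$ by
\[
e'=\tfrac12z^{-1}p^2,\qquad h'=z^{-1}pq+\tfrac12,\qquad
f'=-\tfrac12z^{-1}q^2.
\]
From $[q,p]=z$ and its consequence $[q^2,p^2]=4zpq+2z^2$ we see that
$e',h',f'$ have the same commutators with $p,q,z$ as $e,h,f$, and that they
satisfy the $\mathfrak{sl}_2$-relations. Hence the differences
\[
e''=e-e',\qquad h''=h-h',\qquad f''=f-f'
\]
commute with $p,q,z$, and so with $e',h',f'$. It follows that $e'',h'',f''$
satisfy the $\mathfrak{sl}_2$-relations as well.

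The operators $e'',h'',f''$ have weights $2\varepsilon_i,0,-2\varepsilon_i$.
The operator $f'$ commutes with them, is invertible, and has weight
$-2\varepsilon_i$. Therefore
\[
e''f',\qquad h'',\qquad f''(f')^{-1}
\]
define an action of $\mathfrak{sl}_2$ on each $d$-dimensional weight space
of $M$. Consequently $(e'')^d=(f'')^d=0$, and $h''$ is diagonalizable with
integer eigenvalues on each weight space. There $h$ acts by a scalar from
$\frac12+\Z$. So $P=z^{-1}pq=h-h''-\frac12$ is diagonalizable on $M$ with
integer eigenvalues.

We may thus assume that $Pv=mv$ with $m\in\Z$. As $[P,q]=-q$, we get
$Pq^mv=0$, that is, $p\,q^{m+1}v=0$. Using $[q,p]=z$ again, we conclude
that $q^kv$ is killed by a power of $p$ for every $k>m$. Since $z$ and
$f''$ commute with $p$, the same is true, for large $k$, of
\[
f^kv=\sum_{r<d}\binom{k}{r}(f'')^r(-2z)^{r-k}q^{2(k-r)}v.
\]
This vector is then killed by a power of $e'$. As $e''$ is nilpotent and
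commutes with $e'$, it is also killed by a power of $e=e'+e''$.
\end{proof}

\begin{lemma}\label{free}
Let $N$ be a subquotient of $\Gamma M$ and let $K\subset N$ be the joint
kernel of $e_1,\dots,e_n$. Then $K$ is finite dimensional, and the
multiplication map $\C[f_1,\dots,f_n]\otimes K\to N$ is bijective. In
particular, $\Gamma M\in\mathcal{O}$.
\end{lemma}

\begin{proof}
If $e_iw=0$ and $h_iw=aw$, then
$e_i^kf_i^kw=k!\,a(a-1)\cdots(a-k+1)w$. The coefficient is nonzero, because
$a\in\frac12+\Z$. So $e_i^kf_i^k$ is bijective on $\ker e_i$, which gives
$\ker e_i^{k+1}=\ker e_i^k\oplus f_i^k\ker e_i$ and
$N\cong\C[f_i]\otimes\ker e_i$. Applying this to the $n$ commuting triples
in turn, we obtain $N\cong\C[f_1,\dots,f_n]\otimes K$.

Take linearly independent weight vectors in $K$ whose weights are congruent
modulo $2\Z^n$. Suitable monomials in the $f_i$ move them to linearly
independent vectors in a single weight space of $N$, so there are at most
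$d$ of them. Hence $\dim K\leq2^nd$. Thus $N$ is finitely generated, its
weight spaces are finite dimensional, and each of its weights lies below
one of the finitely many weights of $K$. So $N\in\mathcal{O}$.
\end{proof}

\subsection{Composition factors of $\Gamma M$}\label{s4.3}

\begin{lemma}\label{dom}
Let $L(\lambda)$ be a composition factor of $\Gamma M$ and put
$l=\lambda+\rho$. Then
\begin{equation}\label{ineq}
l_1>l_2>\dots>l_{n-1}>|l_n|.
\end{equation}
Moreover, $\lambda$ is determined by $\chi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{free}, $\prod_i(1-y^{-2\varepsilon_i})\cdot\ch L(\lambda)$ is
a finite sum. Let $\alpha$ be a short positive root. Then the left-hand
side of (O3) is $1-y^{-\alpha}$ times a finite sum, and so
$\sum_{k\in\Z}m_{l-k\alpha}=0$. Since $m_l=1$, there is $k\neq0$ with
$m_{l-k\alpha}\neq0$. By (O3) we have $k>0$ and $l-k\alpha\in Wl$. The
latter gives $(l-k\alpha,l-k\alpha)=(l,l)$, that is, $(l,\alpha)=k$. Hence
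$l_i\pm l_j>0$ for all $i<j$, which is \eqref{ineq}.

By (O2), $\chi$ determines $l$ up to a signed permutation. By \eqref{ineq},
only the sign of $l_n$ is left open. The two candidates for $\lambda$
differ by $2l_n\varepsilon_n$. This is an odd multiple of $\varepsilon_n$,
so it does not lie in $Q$. Hence only one candidate lies in $\sigma+Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $M\in\D_\chi$ be nonzero. By Lemmas~\ref{osc}--\ref{dom} and (O1), the
module $\Gamma M$ is nonzero of finite length, and all its composition
factors are isomorphic to one module $L(\lambda)$, which does not depend on
$M$. Thus $\Gamma M$ is generated by $(\Gamma M)_\lambda$, and every nonzero
vector in $(\Gamma M)_\lambda$ generates a highest weight submodule. Such a
submodule has a one-dimensional $\lambda$-weight space, so it has length
one. Therefore $\Gamma M\cong L(\lambda)^{\oplus r}$ for some $r\geq1$. By
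Lemma~\ref{osc},
\[
M\cong S^{\oplus r},\qquad\text{where}\quad
S=U_f\otimes_{U(\g)}L(\lambda).
\]
Being a direct summand of $M$, the module $S$ belongs to $\D_\chi$. It is
simple over $U_f$, because every nonzero $U_f$-submodule meets
$L(\lambda)$. Its weight spaces are finite dimensional, so
$\operatorname{End}_{\g}(S)=\operatorname{End}_{U_f}(S)=\C$. Hence
$V\mapsto S\otimes V$ is fully faithful and essentially surjective.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Consequences}\label{s5}

Under the equivalence of Subsection~\ref{s4.1}, the variable $t_i$ acts as
the nilpotent part of $h_i$. This yields the following two known results.

\begin{corollary}[\cite{Mat,BKLM}]
Each nonzero block $\Ch_{\chi,\xi}$ has exactly one simple object up to
isomorphism, and the category $\mathcal{C}$ is semisimple.
\end{corollary}

\begin{proof}
The first claim holds because $\C[[t_1,\dots,t_n]]$ is local. For the
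second, note that $\mathrm{F}(S\otimes V)$ is a weight module exactly when
all $t_i$ vanish on $V$. In that case it is a direct sum of copies of the
simple object.
\end{proof}

\begin{corollary}[\cite{MS1}]
If $L\in\Ch$ is simple, then $\operatorname{Ext}^1_\g(L,L)\cong\C^n$.
\end{corollary}

\begin{proof}
Every self-extension of the $\g$-module $L$ lies in the block of $L$. So
this space is dual to $\mathfrak{m}/\mathfrak{m}^2$, where $\mathfrak{m}$
is the maximal ideal of $\C[[t_1,\dots,t_n]]$.
\end{proof}

\end{document}
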